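\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts}
\usepackage{thmtools, thm-restate}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ALG}{\texttt{ALG}}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\OFF}{\texttt{OFF}}
\newcommand{\CP}{\texttt{CP}}
\newcommand{\EA}{\texttt{EA}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\agr}{\operatorname{agr}}

\declaretheorem{theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Tight Philosopher Inequalities for XOS Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
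In Bayesian online allocation, buyers with independent random valuations arrive one at a time, and a seller must give each of them a bundle of items on arrival. For XOS valuations, a polynomial-time algorithm obtains half of the offline optimum, and this is tight. A \emph{philosopher inequality} compares polynomial-time algorithms to a weaker benchmark, the best online algorithm with unlimited computation. Ratios above $\frac12$ are known for unit-demand and submodular buyers, and Sun, Tang and Wang~\cite{STW26} left the XOS case open.

We settle this question in the negative. For every $\epsilon>0$, obtaining a $(\frac12+\epsilon)$-fraction of the optimum online is NP-hard, even with two buyers whose XOS valuations are listed explicitly. Unconditionally, it requires exponentially many queries of any kind. The best previous upper bound was $1-\frac1e$, inherited from the offline problem.

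We also determine the optimal ratio when the positive values of each item differ by a factor of at most $R$. It decreases from $1-\frac1e$ to $\frac12$ as $R$ grows, and equals $1/\big(1+(R-1)\ln\frac{R}{R-1}\big)$ for $R\ge3$. The extremal instances are found using the threshold curve of Ezra and Kantor~\cite{EK26}, and resemble their deterministic and free-reward decomposition.

Both upper bounds come from a general reduction. For any class of valuations closed under direct sums and maxima, it turns every impossibility against the prophet into computational hardness against the philosopher, with the same ratio. For subadditive buyers, this lowers the upper bound from $\frac12$ to $0.461$.
\end{abstract}

\section{Introduction}\label{sec:intro}
We consider a seller who holds $m$ items and meets $n$ buyers in a known order. Each buyer draws a valuation over bundles, independently, from a known distribution. The seller sees this valuation when the buyer arrives and must allocate irrevocably, aiming to maximize the expected welfare.
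With one item, this is the prophet inequality problem~\cite{KS77,SC84}, in which the best possible guarantee is half of the offline optimum.
Feldman, Gravin and Lucier~\cite{FGL15} extended this guarantee to XOS valuations, which are maxima of additive functions. D\"utting et al.~\cite{DFKL20} obtained it in polynomial time, given oracle access to the valuations.

The prophet is out of reach for every online algorithm, so the ratio $\frac12$ says little about the cost of computing efficiently.
Papadimitriou et al.~\cite{PPSW21} therefore compared polynomial-time algorithms to the optimum online algorithm, now called the \emph{philosopher}.
Against this benchmark, $\frac12$ has been beaten for unit-demand buyers~\cite{PPSW21,BDPSW25}, capacitated buyers~\cite{BKPS24}, submodular buyers~\cite{STW26}, and divisible items~\cite{OSS26}.

For XOS buyers the question has remained open. Sun, Tang and Wang~\cite{STW26} proved that the online configuration LP, which underlies their algorithm, has an integrality gap of $\frac12$ for this class, and they called for a new relaxation.
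Their result limits one LP. To our knowledge, the best bound that applies to all efficient algorithms is $1-\frac1e$, which holds already for deterministic valuations~\cite{DNS10}.
We call the best ratio that an efficient algorithm can guarantee against the optimum online the \emph{philosopher gap}. For XOS buyers, it was thus known to lie between $\frac12$ and $1-\frac1e$.

In this paper, we determine this gap. Our hard instances resemble those of Ezra and Kantor~\cite{EK26} for a single-item problem in which the algorithm is limited in information rather than in time.
They show that thresholds fail to beat $\frac12$ only when half of the value is nearly deterministic and the other half is a \emph{free-reward}, that is, a very large and very rare value. On such an instance, everything depends on whether the optimum online can collect both halves. In their setting the restricted algorithm can detect this well enough to beat $\frac12$.
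We show that with XOS buyers, detecting it is intractable. The following example shows where the difficulty comes from.

\begin{example}[collecting both halves]\label{ex:grid}
The items are the cells of a $q\times q$ grid, and a \emph{line} is a row or a column. The first buyer is additive, with a value of $1$ per item. The type of the second buyer is a nonempty family of lines, and her value for a bundle $S$ is $q\cdot\max_\ell|S\cap\ell|$, where $\ell$ ranges over the family. The prophet gives her one of her lines and gives the rest to the first buyer, for a welfare of $2q^2-q$.

If some line belongs to all types, an online seller can reserve it and match the prophet. If instead the type is a single uniformly random row, then every reserved item is worth $q\cdot\frac1q=1$ in expectation, and no online seller obtains more than $q^2$. Hence, as $q$ grows, the optimum online varies by a factor approaching $2$ according to whether the types can agree on a line.
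\end{example}

\subsection{Our Contributions \& Techniques}

Our main result is that for XOS buyers, replacing the prophet by the philosopher does not improve the achievable ratio. Throughout, an upper bound on the philosopher gap means both NP-hardness and an unconditional exponential lower bound on the number of queries (see Definition~\ref{def:gap}).

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
The philosopher gap for XOS buyers is exactly $\frac12$. The upper bound holds with two buyers, the first of whom is deterministic and additive. The NP-hardness holds even if all valuations are given as explicit lists of clauses.
\end{restatable}

The upper bound is a special case of a general reduction. For an instance $I$, let $\OPT(I)$ be the value of the optimum online. Let $\CP(I)$ be the value of the \emph{coupled prophet}, who knows all types and may also correlate them, as long as each buyer's own distribution is preserved. This is at least the value of the usual prophet. We call a class of valuations \emph{closed} if it is preserved by renaming items, positive scaling, sums over disjoint sets of items, and pointwise maxima. XOS and subadditive valuations are both closed.

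\begin{restatable}{theorem}{liftingtheorem}\label{thm:lifting}
Let $\mathcal{C}$ be a closed class, and let $I$ be any instance with valuations in $\mathcal{C}$ and $\CP(I)>0$. The philosopher gap for $\mathcal{C}$ is at most $\OPT(I)/\CP(I)$. This holds already for the lifts of $I$ (Definition~\ref{def:lift}), which have the same number of buyers and the same supply as $I$.
\end{restatable}

A lift consists of many copies of the items of $I$. A \emph{labeling} writes a type profile of $I$ on each copy. The type of a lifted buyer is a set of labelings, and she evaluates a bundle under her favorite labeling in the set.
If some labeling belongs to all types, the philosopher finds it, and can then act in each copy as if the future were known.
Otherwise, we use a second-moment argument to show that the remaining inventory, however it was produced, is correlated with only a bounded number of labels. If the types are far from agreeing, the next buyer can rarely use these labels, and the backward induction for $I$ also bounds the lift.
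Label Cover and set disjointness make the two cases hard to tell apart.

Our last main result determines the gap as a function of two natural parameters. An instance has \emph{supply} $k$ if there are $k$ units of each item. An XOS instance has \emph{spread} $R$ if, for each item, its positive coefficients in all clauses are within a factor of $R$ of each other. Let $\gamma(k,R)$ be the tight ex-ante prophet ratio for a single item with these parameters (Definition~\ref{def:gamma}).

\begin{restatable}{theorem}{spreadtheorem}\label{thm:spread}
For every $k\ge1$ and $R\in[1,\infty]$, the philosopher gap for XOS instances with supply $k$ and spread $R$ is exactly $\gamma(k,R)$. For $k=1$ and finite $R$, it equals
$$\rho(R):=\min\left\{\frac{1-R/e+(R-1)e^{s-1}}{1+(R-1)s}\ \middle|\ s\in[0,1],\ R(1-e^{-s})\le1\right\}.$$
\end{restatable}

For instance, $\rho(1)=1-\frac1e$, $\rho(2)\approx0.580$, $\rho(3)\approx0.552$ and $\rho(10)\approx0.513$.
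To compute $\rho(R)$, we carry the threshold curve $\T$ of~\cite{EK26} over to the ex-ante benchmark. The benchmark can be read off from the area under this curve and its endpoint. This lets us show that the worst instances have just two positive values, a frequent low one and a rarer high one. As $R\to\infty$, these become the deterministic and free-reward components. Lifting these instances shows that no efficient algorithm improves on the guarantee of the curve. Theorem~\ref{thm:main} needs only the limiting case, for which the classical two-box instance suffices.

In Section~\ref{sec:implications}, we apply the reduction to subadditive buyers, and show that the relaxation asked for in~\cite{STW26} does not exist for XOS buyers unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Related Work}
\paragraph{Online Benchmarks.}
Approximating the optimum online within some constant factor below $1$ is PSPACE-hard for bipartite matching~\cite{PPSW21} and for graphic matroids~\cite{DP24}. These bounds do not match the known algorithms.
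For restrictions other than running time, it is known that the online benchmark may be no easier than the prophet. This happens for single thresholds~\cite{NSS18}, for identity-blind algorithms~\cite{EFT24}, and, asymptotically, for order-unaware algorithms under several combinatorial constraints~\cite{EG23}. Theorem~\ref{thm:lifting} is a computational counterpart of these results. It does not conflict with the algorithm of~\cite{STW26}, since a maximum of submodular functions need not be submodular.

\paragraph{Subadditive Buyers.}
Kroll et al.~\cite{KMRS26} give an efficient $(\frac14-\epsilon)$-competitive algorithm against the prophet. Cristi and Zhang~\cite{CZ26} showed that $\frac12$ is impossible against the prophet, and~\cite{KMRS26} contains an upper bound of about $0.46$. These impossibilities apply to the optimum online itself, so they do not by themselves bound the philosopher gap. The previous bound on that gap is $\frac12$, from offline communication complexity~\cite{DNS10}.

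\paragraph{Similar Techniques.}
The curve $\T$ and the use of its area are due to Ezra and Kantor~\cite{EK26}; Correa et al.~\cite{CFJ26} independently studied an equivalent function. Decompositions into deterministic and free parts appeared earlier in~\cite{STW25,STW26}, where they are used to design algorithms. The algorithmic reduction from XOS buyers to single items is standard (see~\cite{CDHW25,STW26}), and we include it only for completeness.

Attaching nearly independent partitions of the items to the labels of a hard problem goes back to Feige~\cite{Feige98} for NP-hardness, and to~\cite{Nisan02,DNS10} for communication. Recent impossibility results against the prophet~\cite{EH26,CZ26,KMRS26} use a partition that is shared by the \emph{realized} types and that no online algorithm can foresee. In our construction the labeling is shared by \emph{all} types, so it is available to the philosopher in advance. Moreover, our labels encode type profiles of an arbitrary online instance, and the analysis follows the dynamic program of that instance.

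\subsection{Paper Organization}
Section~\ref{sec:model} defines the model. Section~\ref{sec:lower} analyzes the threshold curve, finds the extremal single-item instances, and gives the algorithm. Section~\ref{sec:hardness} presents the reduction and proves the three theorems. Section~\ref{sec:implications} derives further consequences. Three routine claims are proved in Appendix~\ref{apx:claims}.

\section{Model}\label{sec:model}

\subsection{Preliminaries}
An instance $I$ has a set $M$ of $m$ items, with $k$ units of each. Unless stated otherwise, $k=1$. Buyers arrive in the order $1,\ldots,n$. Buyer $t$ independently draws a type $\theta$ from a distribution $F_t$ over a finite set $\Theta_t$. Her valuation $v_{t,\theta}:2^M\to\mathbb{R}_{\ge0}$ is monotone, with $v_{t,\theta}(\emptyset)=0$. All numbers in an instance are rational.
An online algorithm learns the type of buyer $t$ when she arrives, and gives her one unit of each item in a set $S_t$ of items that are still in stock. Its welfare $\ALG(I)$ is the sum of the buyers' values. We write $\OPT(I)$ for the largest expected welfare of an online algorithm.

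A valuation $v$ is \emph{XOS} if $v(S)=\max_a\sum_{j\in S}a_j$, where $a$ ranges over a finite set of non-negative vectors called \emph{clauses}. It is \emph{subadditive} if $v(S\cup S')\le v(S)+v(S')$ for all $S,S'$.

As in~\cite{STW26}, an algorithm is given the type probabilities and has oracle access to every $v_{t,\theta}$. A value query returns $v(S)$. A demand query takes item prices $p$ and returns a set maximizing $v(S)-\sum_{j\in S}p_j$. For XOS valuations, a clause query returns a clause attaining $v(S)$. Polynomial time means polynomial in $n$, $m$, $\sum_t|\Theta_t|$ and the encoding length of the numbers. Algorithms may be randomized.
For our unconditional bounds we allow unlimited computation and count only \emph{bit queries}, which are arbitrary yes/no questions about a single valuation $v_{t,\theta}$. On our hard instances, each of the three oracles can be simulated with $\mathrm{poly}(m)$ bit queries.

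\begin{definition}\label{def:gap}
An algorithm is an $\alpha$-approximation for a family of instances if $\E[\ALG(I)]\ge\alpha\cdot\OPT(I)$ for every $I$ in the family. The \textbf{philosopher gap} of the family is at least $\gamma$ if a polynomial-time $\alpha$-approximation exists for every $\alpha<\gamma$. It is at most $\gamma$ if, for every $\alpha>\gamma$:
\begin{enumerate}[label=(\roman*)]
\item there is no polynomial-time $\alpha$-approximation unless $\mathrm{NP}=\mathrm{RP}$; and
\item every $\alpha$-approximation makes $2^{\Omega(m)}$ bit queries in the worst case, for infinitely many $m$.
\end{enumerate}
\end{definition}

\subsection{Notations}
Let $\Theta=\Theta_1\times\cdots\times\Theta_n$. For a profile $\vec\theta\in\Theta$, let $\OFF(\vec\theta)$ be the largest welfare of a feasible allocation. The value of the coupled prophet is
$$\CP(I)=\max_\nu\ \E_{\vec\theta\sim\nu}[\OFF(\vec\theta)],$$
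where $\nu$ ranges over the distributions on $\Theta$ with marginals $F_1,\ldots,F_n$. The product distribution gives the usual prophet.

An \emph{inventory} is a vector $z\in\mathcal{Z}=\{0,\ldots,k\}^M$. The optimum online is computed by backward induction, with $W_{n+1}=0$ and
\begin{equation}\label{eq:dp}
G_t(z,\theta)=\max_{S:\,\ind{S}\le z}\big\{v_{t,\theta}(S)+W_{t+1}(z-\ind{S})\big\},\qquad W_t(z)=\E_{\theta\sim F_t}[G_t(z,\theta)].
\end{equation}
Thus, $\OPT(I)=W_1(k,\ldots,k)$.

\begin{definition}\label{def:gamma}
A \textbf{$(k,R)$-bid sequence} is a single-item instance with supply $k$, whose independent values $b=(b_1,\ldots,b_n)$ lie in $\{0\}\cup[1,R]$ and satisfy $0<\sum_t\Pr[b_t>0]\le k$. Its \textbf{ex-ante value} is $\EA(b)=\sum_t\E[b_t]$. We define
$$\gamma(k,R)=\inf_b\frac{\OPT(b)}{\EA(b)},$$
where the infimum is over all $(k,R)$-bid sequences. For $R=\infty$, the values have no upper limit.
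\end{definition}
Both $\OPT$ and $\EA$ are continuous in the values and probabilities, so allowing irrational numbers does not change this infimum.

\section{Philosopher Gap Lower Bound}\label{sec:lower}

\subsection{Bounding the Performance of Threshold Rules}\label{subsec:curve}
Fix a $(1,R)$-bid sequence $b$, and let $\mu=\sum_t\Pr[b_t>0]\le1$. For each buyer $t$ and each positive value $\beta$ in her support, take an interval of length $\Pr[b_t=\beta]$. Place these intervals consecutively on $[0,\mu]$ in non-increasing order of $\beta$. The \emph{profile} $w$ of $b$ equals $\beta$ on each such interval, and equals $0$ on $(\mu,1]$. It is a non-increasing step function with $\int_0^1w(r)dr=\EA(b)$.

\begin{definition}\label{def:curve}
The \textbf{threshold curve} of a step function $w:[0,1]\to\mathbb{R}_{\ge0}$ is
$$\T_w(s)=\int_0^s w(r)e^{-(s-r)}dr,\qquad s\in[0,1].$$
\end{definition}

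\begin{remark}
Substituting $p=e^{-s}$ and $Q(e^{-r})=w(r)$ turns $\T_w(s)$ into $p\int_p^1Q(q)q^{-2}dq$, the function of~\cite{EK26}. The next two claims are ex-ante versions of their threshold bound and of their area identity.
\end{remark}

\begin{claim}\label{cl:threshold}
If $b$ has profile $w$, then $\OPT(b)\ge\T_w(s)$ for every $s\in[0,1]$.
\end{claim}
\begin{proof}
Since $\T_w$ is non-increasing on $[\mu,1]$, we may assume that $s\le\mu$. Give every realized positive bid a \emph{rank}, drawn uniformly from its interval. Let $x_t(r)$ be the probability that buyer $t$ has a positive bid of rank at most $r$. Then $\sum_tx_t(r)=r$ for $r\le\mu$. Write $x_t=x_t(s)$ and $y_t=x_1+\cdots+x_t$, and ignore buyers with $x_t=0$.

We use a threshold rule with a standard attenuation: while the item is unsold, a bid of buyer $t$ with rank at most $s$ is accepted with probability $(1-e^{-x_t})/x_t$. The item then reaches buyer $t$ with probability $e^{-y_{t-1}}$. Fix $r\le s$, and let $h(y)=x_t(r)/x_t$ for $y\in[y_{t-1},y_t)$. The probability of accepting a bid of rank at most $r$ is
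$$\sum_te^{-y_{t-1}}(1-e^{-x_t})\frac{x_t(r)}{x_t}=\int_0^sh(y)e^{-y}dy\ge\int_{s-r}^se^{-y}dy=\int_0^re^{-(s-y)}dy,$$
where the inequality uses $0\le h\le1$, $\int_0^sh(y)dy=r$, and the fact that $e^{-y}$ is decreasing. On $[0,s]$, the profile is (up to finitely many points) a non-negative combination of indicators of intervals $[0,r]$. The same combination of the above inequalities shows that the rule obtains at least $\T_w(s)$.
\end{proof}

\begin{claim}\label{cl:area}
Every step function $w$ satisfies $\int_0^1w(r)dr=\T_w(1)+\int_0^1\T_w(s)ds$.
\end{claim}
\begin{proof}
Exchanging the order of integration gives
$$\int_0^1\T_w(s)ds=\int_0^1w(r)\big(1-e^{-(1-r)}\big)dr=\int_0^1w(r)dr-\T_w(1).\qedhere$$
\end{proof}

Together, the two claims give $\EA(b)\le2\max_s\T_w(s)\le2\,\OPT(b)$, which is the known bound
\begin{equation}\label{eq:half}
\gamma(1,\infty)\ge\tfrac12.
\end{equation}

\subsection{Threshold-Hard Profiles}\label{subsec:profiles}
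By Claim~\ref{cl:area}, a profile is hard when its curve climbs as fast as possible and then stays close to its maximum. We now make this exact for finite $R$. The \emph{two-level profile} $w_s$ equals $R$ on $[0,s]$ and $1$ on $(s,1]$. Let
\begin{equation}\label{eq:fg}
f(s)=\T_{w_s}(1)=1-e^{s-1}\big(1-R(1-e^{-s})\big),\qquad g(s)=\int_0^1w_s(r)dr=1+(R-1)s.
\end{equation}
We call $s\in[0,1]$ \emph{admissible} if $R(1-e^{-s})\le1$, or equivalently, if $f(s)\le1$. In this notation, $\rho(R)$ is the minimum of $f(s)/g(s)$ over admissible $s$.

\begin{lemma}\label{lem:profiles}
The profile $w$ of every $(1,R)$-bid sequence satisfies $\max_s\T_w(s)\ge\rho(R)\int_0^1w(r)dr$.
\end{lemma}
\begin{proof}
Consider the stretched function $\tilde w(r)=w(\mu r)$. Its integral is $\frac1\mu\int_0^1w(r)dr$, and
$$\T_{\tilde w}(s)=\frac1\mu\int_0^{\mu s}w(r)e^{-(\mu s-r)/\mu}dr\le\frac1\mu\T_w(\mu s).$$
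It therefore suffices to prove the inequality for $\tilde w$, so we assume that $1\le w\le R$ on $[0,1]$. Let $H=\max_s\T_w(s)$, and note that $1-e^{-s}\le\T_w(s)\le R(1-e^{-s})$ for every $s$.

\paragraph{Case 1: $H\ge1$.}
Since $1\le H\le R(1-e^{-1})$, there are $0<s_1\le s_0\le1$ with $R(1-e^{-s_1})=1$ and $R(1-e^{-s_0})=H$. Let $w^*$ equal $R$ on $[0,s_0]$ and $H$ on $(s_0,1]$. Its curve is $\min\{R(1-e^{-s}),H\}$, which is at least $\T_w(s)$ everywhere. Hence,
$$\frac1H\int_0^1w(r)dr\le\frac{Rs_0+H(1-s_0)}{H}=1+\frac{s_0}{e^{s_0}-1}\le1+\frac{s_1}{e^{s_1}-1}=g(s_1),$$
where the first inequality applies Claim~\ref{cl:area} to $w$ and to $w^*$, and the second holds because $s/(e^s-1)$ is decreasing. As $f(s_1)=1$, the point $s_1$ is admissible and $1/g(s_1)\ge\rho(R)$.

\paragraph{Case 2: $H<1$.}
We have $f(0)=1-e^{-1}\le\T_w(1)\le R(1-e^{-1})=f(1)$, so some $s_0\in[0,1]$ satisfies $f(s_0)=\T_w(1)$. This point is admissible, since $\T_w(1)\le H<1$. The difference $w_{s_0}-w$ is non-negative up to $s_0$ and non-positive after it. Therefore,
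$$0\le\int_0^1\big(w_{s_0}(r)-w(r)\big)\big(e^{s_0-1}-e^{r-1}\big)dr=e^{s_0-1}\Big(g(s_0)-\int_0^1w(r)dr\Big),$$
where the equality uses $\T_{w_{s_0}}(1)=\T_w(1)$. It follows that $H\ge f(s_0)\ge\rho(R)g(s_0)\ge\rho(R)\int_0^1w(r)dr$.
\end{proof}

We next show that on two-level profiles, the optimum online may do no better than the curve.

\begin{lemma}\label{lem:gamma}
For every finite $R\ge1$, we have $\gamma(1,R)=\rho(R)$.
\end{lemma}
\begin{proof}
Claim~\ref{cl:threshold} and Lemma~\ref{lem:profiles} give $\gamma(1,R)\ge\rho(R)$. For the converse, fix an admissible $s$. Take $N$ buyers who bid $1$ with probability $(1-s)/N$, followed by $N$ buyers who bid $R$ with probability $s/N$. All other bids are $0$, so the ex-ante value is $g(s)$. The optimum online on the second group is $H_N=R(1-(1-s/N)^N)$. By backward induction, the optimum online on the whole sequence is
$$H_N+\Big(1-\big(1-\tfrac{1-s}{N}\big)^N\Big)(1-H_N)^+.$$
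As $N\to\infty$, $H_N$ tends to $R(1-e^{-s})\le1$, and this expression tends to $f(s)$.
\end{proof}

\subsection{An Algorithm for XOS Buyers}\label{subsec:algorithm}
The algorithm rounds the ex-ante configuration LP:
\begin{align*}
\text{maximize}\quad&\textstyle\sum_{t,\theta,S}v_{t,\theta}(S)\,x_{t,\theta,S}\\
\text{subject to}\quad&\textstyle\sum_Sx_{t,\theta,S}=F_t(\theta)&&\forall t\in[n],\ \theta\in\Theta_t,\\
&\textstyle\sum_{t,\theta}\sum_{S\ni j}x_{t,\theta,S}\le k&&\forall j\in M,\\
&x\ge0.
\end{align*}
The allocation probabilities of any online algorithm are feasible, so the LP value is at least $\OPT(I)$. Demand queries separate the dual, so the ellipsoid method finds an optimal solution with polynomial support in polynomial time (see, e.g.,~\cite{DNS10,STW26}).

\begin{algorithm}[ht]
\caption{Item-by-Item Algorithm}\label{alg:items}
\begin{algorithmic}[1]
\State Compute an optimal solution $x$. For each $(t,\theta,S)$ in its support, fix a clause $a^{t,\theta,S}$ attaining $v_{t,\theta}(S)$.
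\For{$t=1,\ldots,n$}
\State Observe the type $\theta$, and draw $S$ with probability $x_{t,\theta,S}/F_t(\theta)$.
\State Set $b^j_t\gets a^{t,\theta,S}_j$ for $j\in S$, and $b^j_t\gets0$ for $j\notin S$.
\State Give buyer $t$ each item $j$ for which the optimum online rule for $b^j=(b^j_1,\ldots,b^j_n)$ accepts $b^j_t$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:algorithm}
The philosopher gap for XOS instances with supply $k$ and spread $R$ is at least $\gamma(k,R)$.
\end{lemma}
\begin{proof}
Consider Algorithm~\ref{alg:items}. For each item $j$, the bids $b^j_1,\ldots,b^j_n$ are independent and have known distributions with polynomial support. Their optimum online rule can thus be computed in polynomial time. By the LP constraint for $j$, the sequence $b^j$ is either identically zero or a scaled $(k,R)$-bid sequence.

Each buyer's value is at least the sum of her accepted bids, since her bids are bounded by the coefficients of one of her clauses. Hence,
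$$\E[\ALG(I)]\ge\sum_j\OPT(b^j)\ge\gamma(k,R)\sum_j\EA(b^j)\ge\gamma(k,R)\cdot\OPT(I),$$
where the last step holds because $\sum_j\EA(b^j)$ is the LP value. Sampling with finitely many random bits loses an arbitrarily small fraction of this guarantee.
\end{proof}

\section{Philosopher Gap Hardness}\label{sec:hardness}
In this section, we prove the matching upper bounds. We first isolate the agreement problem behind Example~\ref{ex:grid}. We then embed it in an arbitrary instance and bound the optimum online of the result.

\subsection{Agreement Systems}\label{subsec:agreement}
Expectations and probabilities over a finite set are uniform unless a distribution is specified.

\begin{definition}\label{def:agreement}
An \textbf{agreement system} consists of a finite set of sites $Y$, a finite set of labels $\Sigma$ with $|\Sigma|\ge2$, and nonempty sets of labelings $\A_1,\ldots,\A_K\subseteq\Sigma^Y$. Write $\agr(\sigma,\tau)=\Pr_{y\in Y}[\sigma(y)=\tau(y)]$. The system is \textbf{consistent} if $\bigcap_\kappa\A_\kappa\neq\emptyset$. It is \textbf{$\eta$-scattered} if
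$$\E_{\kappa\in[K]}\Big[\max_{\sigma\in\A_\kappa}\agr(\sigma,\tau)\Big]\le\eta\qquad\text{for every }\tau\in\Sigma^Y.$$
It is \textbf{$d$-local} if each $\A_\kappa$ is given by a partition of $Y$ into blocks of size $d$ and a list of allowed labelings for each block, and consists of all labelings that are allowed on every block.
\end{definition}

We rely on two known results. The first follows from the PCP theorem~\cite{ALMSS98} and parallel repetition~\cite{Raz98}, applied to the clause--variable game of 3SAT-5~\cite{Feige98}.

\begin{fact}[Label Cover]\label{fact:lc}
For every $\eta>0$, there are integers $d,D$ and finite sets $\Sigma',\Sigma$ (with $|\Sigma|\ge2$) for which the following problem is NP-hard. The input is a simple bipartite graph with sides $U$ and $V$, with all degrees equal to $d$ in $U$ and to $D$ in $V$, and a map $\pi_{uv}:\Sigma'\to\Sigma$ for each edge. Labels $a_u\in\Sigma'$ and $\ell_v\in\Sigma$ satisfy the edge $uv$ if $\pi_{uv}(a_u)=\ell_v$. The task is to decide whether some choice of labels satisfies all edges, or every choice satisfies at most an $\eta$-fraction of them.
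\end{fact}

\begin{fact}[Set disjointness~\cite{AMS99,BJKS04}]\label{fact:disj}
Fix $K\ge2$. Each of $K$ players holds a subset of $[L]$, and the subsets are promised either to have an element common to all or to be pairwise disjoint. Every public-coin blackboard protocol that decides which case holds, with error probability at most $\frac13$, communicates $\Omega(L)$ bits.
\end{fact}

\begin{lemma}\label{lem:agreement}
For every $\eta>0$, there are constants $K$, $d$ and a fixed set $\Sigma$ such that it is NP-hard to distinguish consistent $d$-local systems from $\eta$-scattered $d$-local systems.
\end{lemma}
\begin{proof}
Take a Label Cover input as in Fact~\ref{fact:lc}. Each $v\in V$ shares a neighbor with fewer than $dD$ other vertices of $V$. We can therefore greedily find a coloring $\chi:V\to[dD]$ that is injective on the neighborhood $N(u)$ of every $u\in U$. For each $v$, number its $D$ edges by distinct elements $\iota(u,v)\in\Z_D$.

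The set of sites is $Y=V\times\Z_D$. We index the sets $\A_\kappa$ by vectors $\kappa\in\Z_D^{dD}$, so $K=D^{dD}$. Given $\kappa$, the block of $u\in U$ is
$$\big\{(v,\ \iota(u,v)+\kappa_{\chi(v)})\ \big|\ v\in N(u)\big\}.$$
These blocks have size $d$. They partition $Y$, because $(v,c)$ lies only in the block of the neighbor $u$ with $\iota(u,v)=c-\kappa_{\chi(v)}$. For each $a\in\Sigma'$, the block of $u$ has one allowed labeling, which gives the label $\pi_{uv}(a)$ to its site with first coordinate $v$.

If labels $(a_u)$ and $(\ell_v)$ satisfy all edges, then the labeling $\sigma(v,c)=\ell_v$ belongs to every $\A_\kappa$, and the system is consistent.

Now suppose that at most an $\eta$-fraction of the edges can be satisfied, and fix $\tau\in\Sigma^Y$. For $c\in\Z_D^V$, let
$$\psi_u(c)=\max_{a\in\Sigma'}\ \Pr_{v\in N(u)}\big[\pi_{uv}(a)=\tau(v,c_v)\big],$$
which depends only on the coordinates of $c$ in $N(u)$. These coordinates have distinct colors. Hence, for uniform $\kappa$, the vector $(\iota(u,v)+\kappa_{\chi(v)})_{v\in N(u)}$ is uniform. Since the maximum over $\A_\kappa$ is taken separately in each block, we get
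$$\E_\kappa\Big[\max_{\sigma\in\A_\kappa}\agr(\sigma,\tau)\Big]=\E_u\E_c[\psi_u(c)]=\E_c\E_u[\psi_u(c)]\le\eta.$$
The inequality holds because, for fixed $c$, $\E_u[\psi_u(c)]$ is the fraction of edges satisfied by the labels $\ell_v=\tau(v,c_v)$ together with the best labels for $U$.
\end{proof}

\subsection{Lifted Instances}\label{subsec:lift}
Fix an instance $I$, scaled so that $\sum_t\max_\theta v_{t,\theta}(M)\le1$. Then $\OFF$, $G_t$ and $W_t$ take values in $[0,1]$. Let $\nu$ be a distribution attaining $\CP(I)$. For a rational $\delta\in(0,1)$, set
\begin{equation}\label{eq:parameters}
\Lambda=\left\lceil\frac{2|\mathcal{Z}|}{\delta^2}\right\rceil,\qquad\eta=\frac\delta\Lambda.
\end{equation}
These constants depend only on $I$ and $\delta$.

Given a label set $\Sigma$, a \emph{code} is a finite set $\Omega$ with a map $X_\ell:\Omega\to\Theta$ for each $\ell\in\Sigma$, satisfying the following condition. For all $\ell\neq\ell'$ and uniform $\omega\in\Omega$, the distribution of $(X_\ell(\omega),X_{\ell'}(\omega))$ is within $\ell_1$-distance $1/\Lambda$ of $\nu\times\nu$. In particular, the distribution of $X_\ell(\omega)$ is within $1/\Lambda$ of $\nu$. By Claim~\ref{cl:code}, there is a code with $|\Omega|=\Theta(\log|\Sigma|)$, where the constants depend only on $I$ and $\delta$. We write $X^t_\ell(\omega)$ for the type of buyer $t$ in the profile $X_\ell(\omega)$.

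\begin{definition}\label{def:lift}
The \textbf{lift} $\hat I$ of $I$ by an agreement system and a code has $n$ buyers and the item set $Y\times\Omega\times M$, with the same supply as $I$. For a bundle $S$, let $S_{y,\omega}=\{j\in M\mid(y,\omega,j)\in S\}$ be its part in the copy $(y,\omega)$. Each buyer $t$ independently draws a uniform type $\kappa\in[K]$, and has the valuation
$$\hat v_{t,\kappa}(S)=\max_{\sigma\in\A_\kappa}\ \E_{y,\omega}\Big[v_{t,\,X^t_{\sigma(y)}(\omega)}(S_{y,\omega})\Big].$$
\end{definition}

\begin{claim}\label{cl:structure}
The lift has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every allocation has welfare at most $1$.
\item If the valuations of $I$ lie in a closed class, then so do those of $\hat I$. If $I$ is an XOS instance with spread $R$, then so is $\hat I$.
\item If the system is $d$-local and $I$, $d$, $\Sigma$ and the code are fixed, then value, demand and clause queries to $\hat I$ can be answered in polynomial time.
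\end{enumerate}
\end{claim}
\begin{proof}
Part (i) holds since $\hat v_{t,\kappa}\le\max_\theta v_{t,\theta}(M)$. For (ii), $\hat v_{t,\kappa}$ is a maximum of scaled sums of valuations of $I$ on disjoint copies of $M$. In the XOS case, a clause of $\hat v_{t,\kappa}$ is obtained by choosing $\sigma$ and one clause in each copy. Its coefficient on $(y,\omega,j)$ is therefore a coefficient of $j$ in $I$, divided by $|Y||\Omega|$.

For (iii), the maximum over $\sigma$ splits over the blocks. Thus, $\hat v_{t,\kappa}$ is a sum of valuations on disjoint sets of $d|\Omega||M|=O(1)$ items, and each query can be answered by exhaustive search within each of these sets.
\end{proof}

\subsection{Bounding the Optimum Online of a Lift}\label{subsec:optimum}
We begin with consistent systems, for which an allocation fixed in advance nearly matches the coupled prophet.

\begin{lemma}\label{lem:consistent}
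If the system is consistent, then $\OPT(\hat I)\ge\CP(I)-\delta$.
\end{lemma}
\begin{proof}
Let $\sigma\in\bigcap_\kappa\A_\kappa$. In each copy $(y,\omega)$, use an optimal offline allocation of $I$ for the profile $X_{\sigma(y)}(\omega)$. This allocation does not depend on the realized types, so it can be implemented online. Whatever her type, each buyer's value is at least her value under $\sigma$. The welfare is thus at least
$$\E_y\E_\omega\big[\OFF(X_{\sigma(y)}(\omega))\big]\ge\E_{\vec\theta\sim\nu}[\OFF(\vec\theta)]-\frac1\Lambda\ge\CP(I)-\delta,$$
where the first inequality uses the definition of a code and $0\le\OFF\le1$.
\end{proof}

For scattered systems, we must account for an algorithm that has arranged its inventory to suit particular labels. The next claim shows that it can suit only a few of them, however large $\Sigma$ is. Given a step $t$ and inventories $(z_\omega)_{\omega\in\Omega}$ in $\mathcal{Z}$, we call a label $\ell$ \emph{helpful} if
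$$\E_\omega\big[G_t(z_\omega,X^t_\ell(\omega))-W_t(z_\omega)\big]>\delta.$$

\begin{claim}\label{cl:helpful}
For every $t$ and every $(z_\omega)_{\omega\in\Omega}$, fewer than $\Lambda$ labels are helpful.
\end{claim}
\begin{proof}
For $z\in\mathcal{Z}$ and $\vec\theta\in\Theta$, let $\phi_z(\vec\theta)=G_t(z,\theta_t)-W_t(z)\in[-1,1]$. The $t$-th marginal of $\nu$ is $F_t$, so $\phi_z$ has mean zero under $\nu$ by Equation~\eqref{eq:dp}. By the definition of a code, all $\ell\neq\ell'$ satisfy
\begin{equation}\label{eq:orthogonal}
\E_\omega\big[\phi_z(X_\ell(\omega))\,\phi_z(X_{\ell'}(\omega))\big]\le\frac1\Lambda.
\end{equation}
Suppose that $\ell_1,\ldots,\ell_\Lambda$ are distinct helpful labels, and let $\bar\phi_z(\omega)=\frac1\Lambda\sum_i\phi_z(X_{\ell_i}(\omega))$. In the expansion of $\E_\omega[\bar\phi_z(\omega)^2]$, the diagonal terms contribute at most $1/\Lambda$. The other terms contribute at most $1/\Lambda$ by Inequality~\eqref{eq:orthogonal}. Therefore,
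$$\delta^2<\big(\E_\omega[\bar\phi_{z_\omega}(\omega)]\big)^2\le\E_\omega\big[\bar\phi_{z_\omega}(\omega)^2\big]\le\sum_{z\in\mathcal{Z}}\E_\omega\big[\bar\phi_z(\omega)^2\big]\le\frac{2|\mathcal{Z}|}\Lambda\le\delta^2,$$
where the first inequality averages the definition of a helpful label over $\ell_1,\ldots,\ell_\Lambda$, the second is Jensen's inequality, and the last is by~\eqref{eq:parameters}. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:scattered}
If the system is $\eta$-scattered, then $\OPT(\hat I)\le\OPT(I)+2n\delta$.
\end{lemma}
\begin{proof}
An inventory of $\hat I$ is a tuple $\hat z=(z_{y,\omega})_{y,\omega}$ of inventories of $I$. Let $\hat G_t$ and $\hat W_t$ be the functions of Equation~\eqref{eq:dp} for $\hat I$. We show by backward induction on $t$ that every $\hat z$ satisfies
\begin{equation}\label{eq:induction}
\hat W_t(\hat z)\le\E_{y,\omega}[W_t(z_{y,\omega})]+2\delta(n+1-t).
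\end{equation}
The lemma is the case of $t=1$ and a full inventory. For $t=n+1$, both sides are zero.

Fix $t\le n$ and $\hat z$. For each site $y$, let $\mathcal{L}(y)$ be the set of labels that are helpful for $t$ and $(z_{y,\omega})_{\omega\in\Omega}$. These sets do not depend on the type of buyer $t$. For a type $\kappa$, let $S$ be a bundle attaining $\hat G_t(\hat z,\kappa)$, and let $\sigma_\kappa\in\A_\kappa$ attain $\hat v_{t,\kappa}(S)$. Abbreviating $\theta_{y,\omega}=X^t_{\sigma_\kappa(y)}(\omega)$, we have
\begin{align}
\hat G_t(\hat z,\kappa)-2\delta(n-t)
&\le\E_{y,\omega}\big[v_{t,\theta_{y,\omega}}(S_{y,\omega})+W_{t+1}(z_{y,\omega}-\ind{S_{y,\omega}})\big]\nonumber\\
&\le\E_{y,\omega}\big[G_t(z_{y,\omega},\theta_{y,\omega})\big]\nonumber\\
&\le\E_{y,\omega}[W_t(z_{y,\omega})]+\delta+\Pr_y[\sigma_\kappa(y)\in\mathcal{L}(y)].\label{eq:step}
\end{align}
The first inequality is the induction hypothesis, and the second is the definition of $G_t$. For the third, the average of $G_t-W_t$ over $\omega$ is at most $\delta$ at a site whose label is not helpful, and is at most $1$ at every site.

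By Claim~\ref{cl:helpful}, there are labelings $\tau_1,\ldots,\tau_\Lambda\in\Sigma^Y$, not depending on $\kappa$, with $\mathcal{L}(y)\subseteq\{\tau_1(y),\ldots,\tau_\Lambda(y)\}$ for every $y$. As the system is $\eta$-scattered,
$$\E_\kappa\Pr_y[\sigma_\kappa(y)\in\mathcal{L}(y)]\le\sum_{i=1}^\Lambda\E_\kappa[\agr(\sigma_\kappa,\tau_i)]\le\Lambda\eta=\delta.$$
Averaging Inequality~\eqref{eq:step} over $\kappa$ now gives Inequality~\eqref{eq:induction}.
\end{proof}

\begin{remark}
The only property of $\nu$ used in Lemma~\ref{lem:scattered} is that its marginals are $F_1,\ldots,F_n$. This is why the reduction applies to the coupled prophet, which is needed for Theorem~\ref{thm:spread}.
\end{remark}

\subsection{Proofs of the Main Theorems}\label{subsec:proofs}

\liftingtheorem*
\begin{proof}
Let $\alpha>\OPT(I)/\CP(I)$. Choose a rational $\delta\in(0,1)$ so small that the number $\lambda=\OPT(I)+2n\delta$ satisfies $\alpha(\CP(I)-\delta)\ge\lambda+\delta$, and define $\eta$ by~\eqref{eq:parameters}. By Lemmas~\ref{lem:consistent} and~\ref{lem:scattered},
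\begin{equation}\label{eq:gap}
\text{consistent}\implies\alpha\cdot\OPT(\hat I)\ge\lambda+\delta,\qquad\qquad\eta\text{-scattered}\implies\OPT(\hat I)\le\lambda.
\end{equation}
The valuations of $\hat I$ lie in $\mathcal{C}$ by Claim~\ref{cl:structure}.

An $\alpha$-approximation $\ALG$ for lifts of $I$ yields the following test. Draw the random bits of $\ALG$ once. Run it with these bits on all $K^n$ type profiles, and let $P$ be the average welfare. Answer ``consistent'' if and only if $P>\lambda$.
With its bits fixed, $\ALG$ is a deterministic online algorithm, so $P\le\OPT(\hat I)$. The test therefore never errs on an $\eta$-scattered system. On a consistent system, $\E[P]\ge\lambda+\delta$ and $P\le1$, so the test is correct with probability at least $\delta$. Repeating it $O(1/\delta)$ times raises this probability to $\frac23$.

\paragraph{Part 1: Running time.}
Apply the test to the systems of Lemma~\ref{lem:agreement}. The parameters $K$, $d$, $\Sigma$ and the code are fixed, so $\hat I$ has $O(|Y|)$ items, and its oracles run in polynomial time by Claim~\ref{cl:structure}. If $\ALG$ runs in polynomial time, the test solves an NP-hard problem in polynomial time with one-sided error. This implies $\mathrm{NP}=\mathrm{RP}$.

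\paragraph{Part 2: Queries.}
Let $K=\lceil1/\eta\rceil$, and consider an input to the problem in Fact~\ref{fact:disj}. Form a system with a single site and $\Sigma=[L+K]$, in which $\A_\kappa$ is the set of player $\kappa$ together with the label $L+\kappa$. If the players' sets have a common element, the system is consistent. If they are pairwise disjoint, each label lies in at most one $\A_\kappa$, so the system is $\frac1K$-scattered and hence $\eta$-scattered.

The players fix a code in advance, so the lift has $\hat m=\Theta(\log L)$ items. The valuations $\hat v_{1,\kappa},\ldots,\hat v_{n,\kappa}$ depend only on the input of player $\kappa$. The players can thus run the test with public coins: player $\kappa$ writes down the answer to each query about her valuations, and the values of the allocated bundles, each of which takes $O(\log\hat m)$ bits. If $\ALG$ makes at most $B$ bit queries, this protocol uses $O(B+\log\hat m)$ bits. Fact~\ref{fact:disj} gives $B=\Omega(L)=2^{\Omega(\hat m)}$.
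\end{proof}

\maintheorem*
\begin{proof}
The lower bound is known~\cite{DFKL20}, and also follows from Lemma~\ref{lem:algorithm} and Inequality~\eqref{eq:half}.

For the upper bound, fix an integer $q\ge2$. Let $I$ have one item, a first buyer with value $1$, and a second buyer with value $q$ with probability $\frac1q$ and $0$ otherwise. Before scaling, $\OPT(I)=1$ and $\CP(I)=2-\frac1q$. Theorem~\ref{thm:lifting} bounds the gap by $1/(2-\frac1q)$, which tends to $\frac12$. In every lift, the first buyer's value for $S$ is a fixed multiple of $|S|$, regardless of her type. Denote this additive valuation by $\hat v_1$.

It remains to make the clauses of the second buyer explicit in Part 1 of the preceding proof. By monotonicity, it is optimal to give her all remaining items, so
$$\OPT(\hat I)=\max_S\big\{\hat v_1(S)+\E_\kappa[\hat v_{2,\kappa}(\bar S)]\big\},$$
where $\bar S$ is the complement of $S$. Thus, the optimum online depends on her distribution only through her expected valuation. For a block $C$ of $\A_\kappa$, define
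$$\hat v_{\kappa,C}(S)=\max_{\sigma\text{ allowed on }C}\ \E_{y\in C,\ \omega\in\Omega}\Big[v_{2,\,X^2_{\sigma(y)}(\omega)}(S_{y,\omega})\Big].$$
All blocks have the same size, so $\hat v_{2,\kappa}$ is the average of $\hat v_{\kappa,C}$ over the blocks $C$. We may therefore let the second buyer draw a uniform pair $(\kappa,C)$ and use $\hat v_{\kappa,C}$, without changing the optimum online. She now has $K|Y|/d$ types, each with at most $|\Sigma|^d$ clauses, and the welfare is still at most $1$. The implications in~\eqref{eq:gap} continue to hold, and the test enumerates polynomially many type profiles.
\end{proof}

\spreadtheorem*
\begin{proof}
The lower bound is Lemma~\ref{lem:algorithm}. Let $\alpha>\gamma(k,R)$, and choose a $(k,R)$-bid sequence $b$ with $\OPT(b)/\EA(b)<\alpha$. It is an XOS instance with supply $k$ and spread $R$, and so are its lifts by Claim~\ref{cl:structure}. Claim~\ref{cl:coupling} gives $\CP(b)\ge\EA(b)$. Hence $\alpha>\OPT(b)/\CP(b)$, and Theorem~\ref{thm:lifting} gives the upper bound. The formula for $k=1$ is Lemma~\ref{lem:gamma}.
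\end{proof}

\section{Additional Implications of the Reduction}\label{sec:implications}
We first return to the search for a stronger relaxation of the optimum online~\cite{STW26}. For XOS buyers, the integrality gap of the online configuration LP is shared by every relaxation that can be solved efficiently.

\begin{claim}\label{cl:relaxation}
Let $\alpha>\frac12$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time computable function $\mathrm{REL}$ satisfies $\alpha\cdot\mathrm{REL}(I)\le\OPT(I)\le\mathrm{REL}(I)$ on all explicitly given two-buyer XOS instances.
\end{claim}
\begin{proof}
Consider the explicit instances in the proof of Theorem~\ref{thm:main}. By~\eqref{eq:gap}, $\alpha\cdot\mathrm{REL}(\hat I)$ exceeds $\lambda$ if the system is consistent, and is at most $\lambda$ if it is $\eta$-scattered. This decides the problem of Lemma~\ref{lem:agreement}.
\end{proof}

Next, we consider subadditive buyers. Kroll et al.~\cite[Remark~1.3 and Appendix~B]{KMRS26} show that for every $\epsilon>0$, there is a finite instance with subadditive buyers in which the optimum online obtains at most a $(\rho_0+\epsilon)$-fraction of the prophet's expected welfare, where
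$$\rho_0=\frac{e^3-2e+1}{2e^3-3e+2}<0.461.$$

\begin{claim}\label{cl:subadditive}
The philosopher gap for subadditive buyers is at most the optimal competitive ratio against the prophet for finite subadditive instances. In particular, it is at most $\rho_0<0.461$.
\end{claim}
\begin{proof}
The subadditive valuations on a fixed set of items form a rational polyhedral cone, in which rational points are dense. By continuity, restricting to rational instances does not change the optimal competitive ratio. The class is closed, and $\CP(I)$ is at least the prophet's expected welfare, so Theorem~\ref{thm:lifting} applies.
\end{proof}

Thus, the philosopher gap for subadditive buyers is strictly smaller than for XOS buyers. Any better bound against the prophet transfers in the same way, including the bound below $\frac49$ announced in~\cite{CZ26}.

Finally, $\gamma(k,\infty)$ is the tight ex-ante ratio for the $k$-unit prophet inequality, which was determined by Jiang, Ma and Zhang~\cite{JMZ22}. By Theorem~\ref{thm:spread}, their constant is also the exact philosopher gap for XOS buyers with $k$ units of each item.

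Our reduction leaves two natural questions. One is the exact gap for subadditive buyers, which lies between $\frac14$~\cite{KMRS26} and the bound of Claim~\ref{cl:subadditive}. The other is the exact gap for classes that are not closed under maxima, such as unit-demand and submodular valuations.

\appendix

\section{Missing Claims}\label{apx:claims}

\begin{claim}\label{cl:code}
For every $\Sigma$ with $|\Sigma|\ge2$, there is a code with $|\Omega|=\left\lceil\Lambda^2|\Theta|^4\ln(2|\Sigma||\Theta|)\right\rceil$.
\end{claim}
\begin{proof}
Draw all entries $X_\ell(\omega)$ independently from $\nu$. Fix two distinct labels $\ell,\ell'$ and two profiles $\vec\theta,\vec\theta'$, and consider the fraction of $\omega$ with $(X_\ell(\omega),X_{\ell'}(\omega))=(\vec\theta,\vec\theta')$. By Hoeffding's inequality, it differs from $\nu(\vec\theta)\nu(\vec\theta')$ by more than $1/(\Lambda|\Theta|^2)$ with probability at most
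$$2\exp\left(-\frac{2|\Omega|}{\Lambda^2|\Theta|^4}\right)\le\frac{1}{2|\Sigma|^2|\Theta|^2}.$$
By a union bound, with probability at least $\frac12$ no such deviation occurs. Summing over the $|\Theta|^2$ pairs of profiles then bounds each $\ell_1$-distance by $1/\Lambda$.
\end{proof}

\begin{claim}\label{cl:coupling}
Every $(k,R)$-bid sequence $b$ satisfies $\CP(b)\ge\EA(b)$.
\end{claim}
\begin{proof}
We use systematic sampling. Place disjoint half-open intervals $J_1,\ldots,J_n$ in $[0,k)$, where $J_t$ has length $\Pr[b_t>0]\le1$. Draw $\xi$ uniformly from $[0,1)$, and call buyer $t$ active if $J_t$ contains one of the points $\xi,\xi+1,\ldots,\xi+k-1$. This happens with probability $\Pr[b_t>0]$. An active buyer draws her bid conditioned on being positive, and the other buyers bid $0$. Each bid has the correct marginal distribution. At most $k$ bids are positive, so the prophet accepts all of them.
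\end{proof}

\begin{claim}\label{cl:closed-form}
For $R\ge3$, we have $\rho(R)=1/\big(1+(R-1)\ln\frac R{R-1}\big)$.
\end{claim}
\begin{proof}
The admissible points form the interval $[0,s_1]$, where $s_1=\ln\frac R{R-1}<1$ and $f(s_1)=1$. By~\eqref{eq:fg}, the derivative of $f/g$ has the sign of $e^{s-1}g(s)-f(s)$. This expression is increasing, as its derivative is $e^{s-1}g(s)$. At $s_1$, it equals
$$\frac1e\left(\frac R{R-1}+R\ln\frac R{R-1}\right)-1.$$
Both terms in the parentheses decrease in $R$, and at $R=3$ their sum is less than $2.717<e$. Hence $f/g$ decreases on $[0,s_1]$, and its minimum is $1/g(s_1)$.
\end{proof}

\end{document}
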